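\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{TheoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{cit}[theorem]{Citation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\F}[1]{$\mathrm{F}_{#1}$}
\newcommand{\FP}[1]{$\mathrm{FP}_{#1}$}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Arithmetic Borel groups without buildings]
{The finiteness length of arithmetic Borel groups,\\ without buildings}
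\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cB$ be a Borel subgroup of a Chevalley group and $\OS$ the ring of
$S$--integers in a global function field. We give a short proof of Bux's
theorem that $\cB(\OS)$ is of type \F{|S|-1} but not of type \FP{|S|}.
For the negative half, we write down infinitely many independent cohomology
classes of degree $|S|$ on a subgroup of finite index. For the positive
half, we replace the maximal torus by a single cocharacter. The resulting
normal subgroup acts properly on a product of $|S|$ trees, whatever the rank
of the Chevalley group.
\end{abstract}

\maketitle

\noindent
Over a finite field $k$, the upper triangular matrices in $\SL_2(k[t])$ form
an infinite, locally finite group, and no finite set generates it. Invert
$t$, and the group becomes finitely generated, although it needs infinitely
many relations. Invert $t+1$ as well, and finitely many relations will do.
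Each new place at which the entries may have a pole buys one more dimension
of finiteness. U~Stuhler \cite{Stuhler} found this pattern for the whole
group $\SL_2$. K-U~Bux \cite{Bux04} showed that Borel subgroups follow it in
every rank.

To say this precisely, call a group \emph{of type \F{m}} if it has a
classifying space with finitely many cells in each dimension up to $m$. Call
it \emph{of type \FP{m}} if its trivial module $\ZZ$ has a projective
resolution whose terms $P_0,\dots,P_m$ are finitely generated. The first
condition implies the second. The supremum of all $m$ for which the first
holds is the \emph{finiteness length}. Our aim is a simple proof of the main
result of \cite{Bux04}:

\begin{TheoremA}[Bux]
Let $\cB$ be a Borel subgroup scheme of a non-trivial Chevalley group scheme
$\cG$. Let $S$ be a finite non-empty set of places of a global function
field $K$, with ring of $S$--integers $\OS$. Then $\cB(\OS)$ is of type
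\F{|S|-1} and is not of type \FP{|S|}.
\end{TheoremA}

We know of two earlier proofs. They treat the two halves as follows.
\begin{description}
\item[Upper bound]
  Bux retracts a product of Bruhat--Tits buildings onto a product of trees,
  finds essential spheres there, and applies Brown's filtration criterion.
  Y~Santos Rego \cite[Theorem~1.3]{SantosRego} bounds the finiteness length
  by an algebraic reduction to rank one. He then uses the action on
  Bruhat--Tits trees and a theorem of G~Gandini \cite{Gandini}, which builds
  on work of P~Kropholler.
\item[Lower bound]
  Bux uses the Moufang property to enumerate apartments in a suitable order,
  and then the tameness arguments of \cite{Bux97}. Santos Rego quotes
  instead a theorem of M~Bestvina, A~Eskin and K~Wortman
  \cite[Theorem~6]{BEW} on polynomial fillings of coarse spheres, which
  contains this half of Theorem~A.
\end{description}

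Our proof of the upper bound uses no space and no reduction to rank one. We
multiply $|S|$ linear forms on $\OS$, one for each place, and sum the
translates of this product under a group of units. The result is a cocycle.
The product formula shows both that the sum is finite and that infinitely
many such cocycles are independent in cohomology.

For the lower bound, we observe that it suffices to treat a normal subgroup
with finitely generated abelian quotient. So we keep only one direction in
the torus, chosen to contract the unipotent radical. At each place, this
yields a chain of compact open subgroups, and their cosets form a tree.
Higher rank is then no harder than rank one. All we quote is textbook
material on function fields, root subgroups and finiteness properties
(Citations~\ref{arith}, \ref{roots} and~\ref{finiteness}).

Several ingredients have a history. R~Bieri and J\,R\,J~Groves
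\cite{BieriGroves} obstructed finiteness properties of metabelian groups by
means of diagonal actions on tensor and exterior powers. Averaging cocycles
and testing them against a sequence of cycles is the strategy by which
Wortman \cite{Wortman}, working in buildings, found infinite cohomology
groups for semisimple arithmetic groups. A~Tiemeyer
\cite[Theorem~4.3]{Tiemeyer} used contracting torus elements for Borel groups
over number fields; see also \cite[Section~3.3]{BuxSurvey}. Santos Rego, too,
passes to a subtorus, namely the centre of a Levi factor. Trees of cosets
are standard in Bass--Serre theory. Y~Cornulier, D~Fisher and N~Kashyap
\cite{CFK} use two of them to obtain cocompact actions on Diestel--Leader
graphs, also for groups built from Heisenberg groups, and A~Le~Boudec
\cite[Section~5]{LeBoudec} treats any number of trees. Finally, our
connectivity argument is the Morse theory of Bestvina and N~Brady \cite{BB},
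applied as in the rank-one case \cite[Section~3]{Bux04}; see also
\cite{BNW}. We carry it out by hand. What we add is the explicit cocycle and
the observation that trees suffice in every rank.

Sections~\ref{sec:arith} and~\ref{sec:borel} set up notation. The upper bound
is Theorem~\ref{upper}. Section~\ref{sec:trees} constructs the trees, and the
lower bound is Theorem~\ref{lower}. The two halves are independent of each
other. We do not discuss the estimates for geometric invariants that
accompany Theorem~A in \cite{Bux04}.

\section{Preliminaries on functions and units}\label{sec:arith}

Throughout,
\begin{itemize}
\item $K$ is a global function field, $k$ is its finite field of constants,
  and
\item $S=\{v_1,\dots,v_s\}$ is a set of $s\ge1$ places, viewed as normalized
  discrete valuations. We write
\item $d_i\ge1$ for the degree of $v_i$ and $K_i$ for the completion of $K$
  at $v_i$, with valuation ring $R_i$ and uniformizer $\pi_i$. The ring
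\item $\OS$ of functions without poles outside $S$ embeds diagonally in
  $K_S:=K_1\times\dots\times K_s$. Finally, put
\item $v(a):=(v_1(a),\dots,v_s(a))$ for $a\in\OS^*$, and define
\item $h\colon\ZZ^s\to\ZZ$ by $h(m_1,\dots,m_s):=d_1m_1+\dots+d_sm_s$.
\end{itemize}

\begin{cit}[{\cite[Chapter~IV, Theorems~2, 5 and~9]{Weil}}]\label{arith}
\leavevmode
\begin{enumerate}
\item[(a)] The additive group $\OS$ is discrete and cocompact in $K_S$.
\item[(b)] \textup{(Product formula and unit theorem)} We have
  $\OS^*=k^*\times\Lambda$ for a subgroup $\Lambda$ that $v$ maps
  isomorphically onto a subgroup of finite index in $\ker h$.
\end{enumerate}
\end{cit}

We fix such a subgroup $\Lambda$. By (a) for the one-element set $\{v_i\}$,
the functions without poles away from $v_i$ are unbounded in $K_i$. Hence we
can also fix $f_1,\dots,f_s\in\OS$ with
\begin{equation}\label{poles}
  v_i(f_i)<0
  \qquad\text{and}\qquad
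  v_i(f_j)\ge0\quad\text{for } j\ne i.
\end{equation}

\begin{observation}\label{few}
Given integers $b_1,\dots,b_s$, only finitely many $a\in\Lambda$ satisfy
$v_i(a)\le b_i$ for all $i$. If there is such an $a$ and all $b_i\le0$, then
$a=1$ and all $b_i=0$.
\end{observation}

\begin{proof}
Since $\sum_i d_iv_i(a)=0$, upper bounds for all $v_i(a)$ imply lower
bounds. For the same reason, if no $v_i(a)$ is positive, then all of them
vanish. Both claims follow because $v$ is injective on $\Lambda$.
\end{proof}

\section{Borel subgroups and their unipotent radicals}\label{sec:borel}

Write $\cB=\cU\rtimes\cT$ over $\ZZ$, where
\begin{itemize}
\item $\cT\cong\Gm^{\,l}$ is a split maximal torus, $l\ge1$, and $\cU$ is the
  unipotent radical. Let
\item $\beta_1,\dots,\beta_N\colon\cT\to\Gm$ be the positive roots, listed by
  non-decreasing height, and let
\item $x_1,\dots,x_N\colon\Ga\to\cU$ be the corresponding root homomorphisms.
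  The group under study is
\item $\Gamma:=\cB(\OS)=\cU(\OS)\rtimes\cT(\OS)$.
\end{itemize}

\begin{cit}[{\cite[Part~II, Chapter~1]{Jantzen}}]\label{roots}
Let $R$ be a commutative ring.
\begin{enumerate}
\item[(a)] The map $(r_1,\dots,r_N)\mapsto x_1(r_1)\cdots x_N(r_N)$ is an
  isomorphism of schemes from affine $N$--space to $\cU$. We call the $r_j$
  coordinates.
\item[(b)] We have $t\,x_j(r)\,t^{-1}=x_j(\beta_j(t)r)$ for $t\in\cT(R)$ and
  $r\in R$.
\item[(c)] The set $\cU_j(R):=x_j(R)\cdots x_N(R)$ is a subgroup. On it, the
  $j$th coordinate is a homomorphism to $(R,+)$ with kernel $\cU_{j+1}(R)$,
  where $\cU_{N+1}:=1$.
\item[(d)] There is a cocharacter $\lambda\colon\Gm\to\cT$ such that
  $\beta_j(\lambda(a))=a^{e_j}$ with $e_j>0$ for all $j$.
\end{enumerate}
\end{cit}

Part (c) comes from Chevalley's commutator formula. In (d) one may take the
sum of the positive coroots, for which $e_j$ is twice the height of
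$\beta_j$. We fix a cocharacter $\lambda$ as in (d). The next lemma is well
known.

\begin{lemma}\label{lattice}
The group $\cU(\OS)$ is discrete in $\cU(K_S)$, and
$\cU(K_S)=\cU(\OS)\,\Omega$ for a compact set $\Omega$.
\end{lemma}

\begin{proof}
In coordinates, discreteness follows from Citation~\ref{arith}(a). Choose a
compact set $E$ with $K_S=\OS+E$. We show by descending induction on $j$ that
\[
  \cU_j(K_S)=\cU_j(\OS)\,x_N(E)\cdots x_j(E).
\]
This is trivial for $j=N+1$. If $u\in\cU_j(K_S)$ has $j$th coordinate $r+e$
with $r\in\OS$ and $e\in E$, then $u\in x_j(r)\,\cU_{j+1}(K_S)\,x_j(e)$ by
Citation~\ref{roots}(c). Now insert the formula for $\cU_{j+1}(K_S)$. The
case $j=1$ is the lemma.
\end{proof}

\section{The upper bound---averaging over units}\label{sec:upper}

Put
$\Gamma_0:=\{ut \mid u\in\cU(\OS),\ t\in\cT(\OS),\ \beta_1(t)\in\Lambda\}$.
This is a subgroup of index at most $|k^*|$ in $\Gamma$.

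\begin{theorem}\label{upper}
The cohomology group $H^s(\Gamma_0;k)$, with trivial coefficients, has
infinite dimension over $k$. Consequently, $\Gamma$ is not of type \FP{s}.
\end{theorem}

Call a function $c\colon\OS^{\,s}\to k$ an \emph{invariant form} if it is
additive in each variable and $c(ar_1,\dots,ar_s)=c(r_1,\dots,r_s)$ for all
$a\in\Lambda$. The following lemma evaluates a cup product on a torus.

\begin{lemma}\label{pairing}
Every invariant form $c$ defines a class $[c]\in H^s(\Gamma_0;k)$, and every
tuple $(r_1,\dots,r_s)\in\OS^{\,s}$ defines a class
$[r_1,\dots,r_s]\in H_s(\Gamma_0;\ZZ)$, such that
\[
  \bigl\langle[c],[r_1,\dots,r_s]\bigr\rangle
  =\sum_{\sigma\in\operatorname{Sym}(s)}
   \sgn(\sigma)\,c(r_{\sigma(1)},\dots,r_{\sigma(s)}).
\]
\end{lemma}

\begin{proof}
Let $\xi(u)$ be the first coordinate of $u\in\cU(\OS)$. By
Citation~\ref{roots}(b) and~(c), the rule $ut\cdot y:=\beta_1(t)y+\xi(u)$
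defines an action of $\Gamma_0$ on $\OS$ by affine maps with linear parts in
$\Lambda$. Hence the homogeneous cochain
\[
  (g_0,\dots,g_s)\longmapsto c(y_1-y_0,\;y_2-y_1,\;\dots,\;y_s-y_{s-1}),
  \qquad y_j:=g_j\cdot0,
\]
is $\Gamma_0$--invariant. To compute its coboundary at $(g_0,\dots,g_{s+1})$,
let $c^{(j)}$ be the value of $c$ on the list $y_1-y_0,\dots,y_{s+1}-y_s$
with the $j$th entry removed. By additivity, the coboundary is the
telescoping sum
\[
  c^{(1)}+\sum_{j=1}^{s}(-1)^j\bigl(c^{(j)}+c^{(j+1)}\bigr)
  +(-1)^{s+1}c^{(s+1)}=0.
\]
So we have a cocycle, and $[c]$ is its class.

The elements $u_i:=x_1(r_i)$ commute. Therefore
\[
  \sum_\sigma\sgn(\sigma)\,[u_{\sigma(1)}|\cdots|u_{\sigma(s)}]
\]
is a cycle in the bar complex: inner faces cancel in pairs under adjacent
transpositions, and first faces cancel last faces under a cyclic shift. Let
$[r_1,\dots,r_s]$ be its class. In homogeneous notation, $[u_1|\cdots|u_s]$
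is $(1,u_1,u_1u_2,\dots,u_1\cdots u_s)$. Since $u_i$ acts on $\OS$ as
translation by $r_i$, the cocycle takes the value $c(r_1,\dots,r_s)$ there,
and likewise for the permuted terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
For $1\le i\le s$ and $n\ge1$, choose a $k$--linear map
$\varphi_{i,n}\colon\OS\to k$ with
\[
  \varphi_{i,n}(f_i^n)=1
  \qquad\text{and}\qquad
  \varphi_{i,n}(r)=0\quad\text{whenever } v_i(r)>n\,v_i(f_i).
\]
This is possible because the latter elements $r$ form a subspace that does
not contain $f_i^n$. Define
\[
  c_n(r_1,\dots,r_s):=
  \sum_{a\in\Lambda}\varphi_{1,n}(ar_1)\cdots\varphi_{s,n}(ar_s).
\]
The summand indexed by $a$ vanishes unless all $r_i$ are non-zero and
\begin{equation}\label{support}
  v_i(a)\le n\,v_i(f_i)-v_i(r_i)\qquad\text{for all } i.
\end{equation}
So the sum is finite by Observation~\ref{few}. It is additive in each
variable, and multiplying all $r_i$ by one element of $\Lambda$ merely
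permutes the summands. Thus $c_n$ is an invariant form.

Now take $r_i=f_{\sigma(i)}^m$, where $1\le m\le n$ and $\sigma$ is a
permutation. By \eqref{poles}, the right hand side of \eqref{support} is at
most $0$, with equality only if $\sigma(i)=i$ and $m=n$. By
Observation~\ref{few}, a non-zero summand can therefore occur only for
$a=1$, $\sigma=\mathrm{id}$ and $m=n$. In that case, the summand is $1$.
Lemma~\ref{pairing} yields
\[
  \bigl\langle[c_n],[f_1^m,\dots,f_s^m]\bigr\rangle=
  \begin{cases}
    1&\text{if } m=n,\\
    0&\text{if } m<n.
  \end{cases}
\]
Hence $[c_1],[c_2],\dots$ are linearly independent: a finite linear
combination whose first non-zero coefficient has index $m$ does not vanish
on $[f_1^m,\dots,f_s^m]$.

Finally, suppose $\ZZ$ had a projective resolution $P_*$ over $\ZZ\Gamma$
with $P_s$ finitely generated. As $\Gamma_0$ has finite index, $P_*$ would be
such a resolution over $\ZZ\Gamma_0$ as well. Then
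$\operatorname{Hom}_{\Gamma_0}(P_s,k)$ and its subquotient $H^s(\Gamma_0;k)$
would be finite-dimensional, a contradiction.
\end{proof}

\section{One cocharacter and its trees}\label{sec:trees}

We now work with the subgroup
\[
  \Delta:=\cU(\OS)\,\lambda(\Lambda)\le\Gamma.
\]
Since $\Lambda$ is torsion-free and $e_1>0$, the map $\lambda$ is injective
on $\Lambda$. Thus $\Delta\cong\cU(\OS)\rtimes\Lambda$.

For $1\le i\le s$ and $m\in\ZZ$, consider the group
\begin{align*}
  C_i(m)&:=\lambda(\pi_i^m)\,\cU(R_i)\,\lambda(\pi_i^m)^{-1}\\
  &\phantom{:}=\{x_1(r_1)\cdots x_N(r_N)\mid
     r_j\in K_i,\ v_i(r_j)\ge me_j\text{ for all } j\}.
\end{align*}
The second description comes from Citation~\ref{roots}. It shows that
$C_i(m)$ is compact and open in $\cU(K_i)$ and, because all $e_j$ are
positive, that
\begin{gather}
  C_i(m)\le C_i(m-1),\qquad \bigcup_{m\in\ZZ}C_i(m)=\cU(K_i),
  \label{chain}\\
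  \lambda(a)\,C_i(m)\,\lambda(a)^{-1}=C_i(m+v_i(a))
  \qquad\text{for } a\in\Lambda.\label{shift}
\end{gather}

Let $T_i$ be the graph whose vertices of \emph{level} $m\in\ZZ$ are the
cosets $wC_i(m)$ with $w\in\cU(K_i)$, and in which an edge joins each
$wC_i(m)$ to $wC_i(m-1)$.

\begin{observation}\label{tree}
The graph $T_i$ is a tree. Every vertex has exactly one lower neighbor and a
finite non-empty set of upper neighbors.
\end{observation}

\begin{proof}
The lower neighbor is unique by construction. A vertex of level $m$ has
$[C_i(m):C_i(m+1)]$ upper neighbors, and an open subgroup of a compact group
has finite index. By \eqref{chain}, the descending rays from any two vertices
meet, so $T_i$ is connected. There is no circuit, since a vertex of maximal
level on it would have two lower neighbors.
\end{proof}

\begin{example}
For $\SL_3$, we may take $\lambda(a)=\diag(a,1,a^{-1})$. Then
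\[
  C_i(m)=\begin{pmatrix}
    1&\pi_i^mR_i&\pi_i^{2m}R_i\\ 0&1&\pi_i^mR_i\\ 0&0&1
  \end{pmatrix},
\]
and $T_i$ is regular of degree $q^4+1$, where $q=|R_i/\pi_iR_i|$. The full
diagonal torus does not preserve this chain of subgroups. That is why we pass
from $\Gamma$ to $\Delta$.
\end{example}

The group $\Delta$ acts on the set $\cU(K_i)$ by
$u\lambda(a)\cdot w:=u\lambda(a)w\lambda(a)^{-1}$. By \eqref{shift}, the
element $u\lambda(a)$ carries cosets of $C_i(m)$ to cosets of
$C_i(m+v_i(a))$, and it preserves inclusions. Hence $\Delta$ acts on $T_i$,
and it acts diagonally on
\begin{itemize}
\item $X:=T_1\times\dots\times T_s$, a contractible, locally finite cube
  complex. A vertex $z$ of $X$ has a \emph{level vector}
\item $\ell(z)\in\ZZ^s$, which lists the levels of its components. We call
  the integer $h(\ell(z))$ the \emph{height} of $z$.
\end{itemize}
The element $u\lambda(a)$ adds $v(a)$ to all level vectors. By the product
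formula, it preserves heights.

\begin{lemma}\label{action}
Vertex stabilizers in $\Delta$ are finite, and the vertices of $X$ of any
given height fall into finitely many $\Delta$--orbits.
\end{lemma}

\begin{proof}
The vertices with level vector $(m_1,\dots,m_s)$ form the coset space
$\cU(K_S)/C$, where $C:=\prod_iC_i(m_i)$ is compact and open. If
$u\lambda(a)$ fixes the vertex $wC$, then $v(a)=0$, whence $a=1$. So the
stabilizer is $\cU(\OS)\cap wCw^{-1}$, which is finite by
Lemma~\ref{lattice}.

The compact set $\Omega$ of that lemma meets only finitely many cosets $wC$.
Thus $\cU(\OS)$ has finitely many orbits on the vertices with a given level
vector. By Citation~\ref{arith}(b), the level vectors of a given height form
finitely many classes modulo $v(\Lambda)$.
\end{proof}

\section{Connectivity and the lower bound}\label{sec:lower}

For integers $\mu\le\nu$, let $X[\mu,\nu]$ be the subcomplex of $X$
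consisting of the cubes all of whose vertices have height in $[\mu,\nu]$. Put
$D:=d_1+\dots+d_s$. Every cube has a unique lowest vertex and a unique
highest vertex, and their heights differ by at most $D$.

\begin{lemma}\label{connected}
The complex $X[0,D]$ is $(s-2)$--connected.
\end{lemma}

\begin{proof}
The complex contains the vertices with level vector $0$, so it is not empty.
We may thus assume $s\ge2$. Let $\nu-\mu\ge D$. We claim that the inclusions
of $X[\mu,\nu]$ into $X[\mu-1,\nu]$ and into $X[\mu,\nu+1]$ induce bijections
on homotopy groups in dimensions $0,\dots,s-2$. The lemma follows, since a
sequence of such steps starting at $X[0,D]$ exhausts the contractible
complex $X$.

The cubes added in passing to $X[\mu-1,\nu]$ are exactly those whose lowest
vertex has height $\mu-1$. Fix such a vertex $z=(z_1,\dots,z_s)$. Let $F_i$
be the set of upper neighbors of $z_i$, and let $Q_i\subset T_i$ be the union
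of the edges from $z_i$ to $F_i$. The union of the cubes with lowest vertex
$z$ is $Q:=Q_1\times\dots\times Q_s$. For a point of $Q$, let $t_i\in[0,1]$
be the distance of its $i$th component from $z_i$. Then $Q$ meets
$X[\mu,\nu]$ in the union of its faces that avoid $z$, that is, in
\[
  L:=\{\max\nolimits_i t_i=1\}.
\]
Rescaling all $t_i$ by a common factor, we see that $Q$ is the cone over $L$
and that
\[
  L\cong\{t_1+\dots+t_s=1\}=F_1*\dots*F_s.
\]
A join of $s$ finite non-empty sets is homotopy equivalent to a wedge of
$(s-1)$--spheres, possibly a point. The cones belonging to different vertices
$z$ meet only inside $X[\mu,\nu]$. Up to homotopy, therefore, $X[\mu-1,\nu]$
arises from $X[\mu,\nu]$ by attaching $s$--cells. This has no effect on
homotopy groups in dimensions up to $s-2$.

For $X[\mu,\nu+1]$, argue in the same way with highest vertices and lower
neighbors.
\end{proof}

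It remains to apply two general facts.

\begin{cit}\label{finiteness}
A group is of type \F{m} in each of the following cases.
\begin{enumerate}
\item[(a)] It acts on an $(m-1)$--connected CW-complex, permuting the cells,
  with finite cell stabilizers and finitely many orbits of cells
  \cite[Propositions~1.1 and~3.1]{Brown}.
\item[(b)] It has a normal subgroup of type \F{m} with quotient of type \F{m}
  \cite[Theorem~4]{Ratcliffe}.
\end{enumerate}
\end{cit}

\begin{theorem}\label{lower}
The groups $\Delta$ and $\Gamma$ are of type \F{s-1}.
\end{theorem}

\begin{proof}
The group $\Delta$ acts on the locally finite complex $X[0,D]$. By
Lemma~\ref{action}, there are finitely many orbits of vertices, and hence
finitely many orbits of cubes. The stabilizer of a cube fixes its lowest
vertex, so it is finite. By Lemma~\ref{connected} and
Citation~\ref{finiteness}(a), $\Delta$ is of type \F{s-1}.

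The quotient $\Gamma/\cU(\OS)\cong(\OS^*)^l$ is a finitely generated abelian
group. Since $\Delta$ contains $\cU(\OS)$, it is normal in $\Gamma$, and
$\Gamma/\Delta$ is finitely generated abelian. Such groups are of type \F{m}
for all $m$, so Citation~\ref{finiteness}(b) applies.
\end{proof}

As $s=|S|$ and $\Gamma=\cB(\OS)$, Theorem~A is the combination of
Theorems~\ref{upper} and~\ref{lower}.\qed

\begin{rem}
The cycles in Section~\ref{sec:upper} are supported on the root group
$x_1(\OS)$. Restricting the cocycles, we see that no subgroup of $\Gamma$
containing this root group is of type \FP{s}. The last paragraph of the proof
of Theorem~\ref{lower} applies to any group between $\Delta$ and $\Gamma$.
Hence the conclusion of Theorem~A holds for all these intermediate groups.
\end{rem}

\end{document}
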